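\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Morse forms on surfaces]{Connected components of spaces of Morse forms on surfaces, with free and with fixed zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{claim}[subsubsection]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We determine the path-components of the space of closed Morse $1$-forms in any real cohomology class on any compact surface. If the zeros may move, the only invariants are the numbers of zeros of each index and the boundary signs. If the zeros are fixed and at least two of them are saddles, the components correspond to the first homology classes of the surface punctured at the local extrema. The only exception is given by exact forms on the twice punctured torus. This case and the case of fewer saddles are also settled. For real-valued functions this solves a problem of Kudryavtseva.
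\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth surface. It may be non-orientable, and its boundary may be empty. A function from $M$ to $\R$ or to $S^1=\R/\Z$ is determined, up to an additive constant, by its differential. This is a closed $1$-form with zero or integer periods, and two functions are homotopic exactly when their differentials are cohomologous. We will work with closed forms having arbitrary real periods, in the $C^\infty$ topology.

The components of the space of Morse functions $M\to\R$ were found by S.~V.~Matveev (see~\cite{Ku99}) and V.~V.~Sharko~\cite{Sh}. S.~Maksymenko~\cite{Ma99,Ma05} did the same for $M\to S^1$. For orientable $M$ he later allowed boundary circles that cover $S^1$, see~\cite{Ma10}.

E.~Kudryavtseva~\cite[Problem~1]{Ku10} asked for the components when the critical points are not allowed to move. For real-valued functions on a closed orientable surface, with $m$ local extrema and at least one saddle, she used winding numbers to map the set of components onto $\Z^{m-1}$. She also settled the case of one saddle on the sphere. Her invariant is modelled on Yu.~Burman's classification of functions without critical points~\cite{Bu}.

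In this note we extend Maksymenko's theorem to all real classes (Theorem~\ref{th:free}). We then refine it to a classification with fixed zeros, for all surfaces and all classes (Theorem~\ref{th:fixed}).

A closed $1$-form $\alpha$ on $M$ will be called \emph{Morse} if
\begin{enumerate}
\item its zeros are non-degenerate and lie in $\Int M$;
\item its restriction to each boundary circle is either identically zero or nowhere zero.
\end{enumerate}
Let $c_i$ be the number of zeros at which a local primitive of $\alpha$ has index $i$. Zeros of index $1$ are \emph{saddles}, and the others are \emph{centers}. A boundary circle on which $\alpha$ restricts to zero receives the sign $\eps=\pm1$ of $\alpha$ on the outward normal. The other circles receive $\eps=0$. As in~\cite{Ma99}, the collection
\[K(\alpha)=(c_0,c_1,c_2,\eps)\]
is the \emph{critical type} of $\alpha$. Two Morse forms are \emph{$\Sigma$-homotopic} if a path of Morse forms, all in one cohomology class, joins them.

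\begin{theorem}[Matveev~\cite{Ku99}, Sharko~\cite{Sh}, Maksymenko~\cite{Ma99,Ma05,Ma10}]\label{th:old}
Let $\alpha,\beta$ be cohomologous Morse forms with integer periods. Assume that $M$ is orientable or that the forms restrict to zero on $\partial M$. Then they are $\Sigma$-homotopic if and only if $K(\alpha)=K(\beta)$.
\end{theorem}

Our first result removes both hypotheses.

\begin{theorem}\label{th:free}
Two Morse forms $\alpha,\beta$ on $M$ are $\Sigma$-homotopic if and only if $[\alpha]=[\beta]$ in $H^1(M;\R)$ and $K(\alpha)=K(\beta)$.
\end{theorem}

Now fix a Morse form $\alpha$. Let $\F(\alpha)$ be the space of Morse forms with the same class, the same zeros, the same index at each zero and the same boundary signs as $\alpha$. Let $X$ be $\Int M$ with the centers removed. Let $Z\subset X$ be the set of saddles and $q=|Z|$. By the Poincar\'e--Hopf theorem, $q=-\chi(X)$.

Given $\beta\in\F(\alpha)$, perturb the family $(1-t)\alpha+t\beta$ on a compact subset of $X\times(0,1)$ so that it becomes transverse to the zero section. The perturbed forms need not be closed. Their zeros form a compact curve in $X\times[0,1]$ with boundary $Z\times\{0,1\}$. Its normal bundle is $T^*X$, so it is naturally oriented, even if $X$ is not. We normalize the orientation so that $t$ increases at the boundary points. The projection of the curve to $X$ is a cycle. Its class
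\[d(\alpha,\beta)\in H_1(X;\Z)\]
does not depend on the perturbation, and depends on $\beta$ only through its component. For oriented $M$, its intersection numbers with curves are, up to sign, the differences of the winding numbers of the two gradients.

The main result is the following.

\begin{theorem}\label{th:fixed}
Consider the map $d=d(\alpha,\cdot):\pi_0\F(\alpha)\to H_1(X;\Z)$.
\begin{enumerate}
\item If $q\ge2$, then $d$ is a bijection, unless $\alpha$ is exact and $X$ is a twice punctured torus.
\item In that exceptional case $q=2$, and the components correspond to the cosets of a subgroup $G$ of the braid group $B_2(X)$. It consists of the braids symmetric under a certain elliptic involution, which interchanges the two punctures and the two saddles. Every fibre of $d$ is infinite.
\item If $q=1$, then the components correspond to the elements of $\pi_1(X)$, and $d$ is the abelianization map.
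\item If $q=0$, then $\F(\alpha)$ is connected.
\end{enumerate}
\end{theorem}

For example, let $f,g:M\to S^1$ be homotopic Morse functions which are not null-homotopic. Suppose they have the same critical points, indices and boundary signs, and $q\ne1$. Then they can be joined without moving a critical point if and only if $d(df,dg)=0$. In Kudryavtseva's setting, for genus $h$ and $q\ge2$, the set of components is $\Z^{2h+m-1}$ unless $(h,m)=(1,2)$.

The closest results to (1) concern differentials on Riemann surfaces. N.~Salter~\cite{Sa} computed the braid monodromy of the roots and critical points of polynomials $P$. Applied to $\log|P|$, this essentially gives (1) for the sphere with a single maximum. There are analogous descriptions for abelian differentials in genus at least five~\cite{CS} and for quadratic differentials with simple zeros~\cite{Qi}. In those two works the periods are free to vary.

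The proofs do not use Theorem~\ref{th:old}. For Theorem~\ref{th:free} we make each form solve an elliptic equation and interpolate between the equations. This is in the spirit of Calabi's work on harmonic forms~\cite{Ca} and of the Floater--Gotsman deformation of planar tilings~\cite{FG}. For Theorem~\ref{th:fixed} we find all braids that the saddles can trace along a loop of Morse forms.

\section{Preliminaries}

\subsection{Admissible forms}
Write $X=\hX\setminus E$, where $\hX$ is a closed surface and $E$ consists of the centers and one point for each boundary circle. Near each point of $E$ fix polar coordinates $(r,\vartheta)$, taken from a chart or from a collar of $M$. Give centers of index $0$ and $2$ the signs $\eps=-1$ and $\eps=+1$ respectively. Let $\xi\in H^1(X;\R)$ be the class of $\alpha$.

Near a puncture with $\eps\ne0$ put $\nu=-\eps\,\partial_r$. Around a puncture with $\eps=0$ the class $\xi$ has a period $2\pi c\neq0$, and there we put $\nu=c\,\partial_\vartheta$.

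\begin{defn}
A closed form on $X$ is \emph{admissible} for $(X,\eps,\xi)$ if it has class $\xi$, all its zeros are non-degenerate saddles, and it is positive on $\nu$ near $E$. It is \emph{standard} if, moreover, near each puncture it equals $-\eps\,d\log r$ or $c\,d\vartheta$ respectively. In a compact family these conditions are required on a common neighborhood of $E$.
\end{defn}

A Morse form on $M$ with the given class, centers and signs restricts to an admissible form. All paths of forms may and will be taken smooth.

\begin{lemma}\label{lm:ends}
Let $\alpha_t$ be a compact family of admissible forms. Let $\omega$ be a closed form near $E$ which has the periods of $\xi$ and is positive on $\nu$. Then there is a family $\alpha'_t$, equal to $\omega$ near $E$, such that the segment from $\alpha_t$ to $\alpha_t'$ consists of admissible forms with the same zeros.
\end{lemma}

\begin{proof}
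Take a small punctured disc $N$ at a point of $E$, on which all the forms are positive on $\nu$. Write $\alpha_t-\omega=dh_t$ there. Let $\chi(r)\in[0,1]$ equal $0$ near $r=0$ and $1$ near $\partial N$. Put
\[\alpha_t'=\omega+d(\chi h_t)-\eps\,\psi(r)\,dr\quad\text{on }N,\]
where $\psi\ge0$ has compact support in $\Int N$ and is large on the support of $d\chi$. Then
\[\alpha_t'(\nu)=(1-\chi)\,\omega(\nu)+\chi\,\alpha_t(\nu)+h_t\,d\chi(\nu)+\eps^2\psi>0,\]
since $d\chi(\nu)=0$ when $\eps=0$. Outside these discs put $\alpha_t'=\alpha_t$.
\end{proof}

Thus every path or loop can be made standard without changing the motion of its saddles. We can also take $\omega=\alpha$. The conditions imposed on a Morse form at a center of given index, or at a boundary circle of given sign, are convex. Hence a path of admissible forms between two Morse forms on $M$ yields a $\Sigma$-homotopy with fixed centers and the same motion of the saddles. From now on we work on $X$.

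\subsection{Elliptic equations}
Fix a connection and a smooth positive measure $\mu$ on $\hX$. By an \emph{operator} we mean an expression
\[L\omega=A^{ij}\nabla_i\omega_j+b^i\omega_i\]
with smooth coefficients on $\hX$, where $A$ is symmetric and positive definite. We require that near $E$ it is the Euclidean divergence multiplied by a positive function. Call $L$ \emph{balanced} if $\int L(dh)\,\mu=0$ for all $h\in C^\infty(\hX)$. Balanced operators form a convex set.

The scalar elliptic operator $h\mapsto L(dh)$ has index zero. By the maximum principle its kernel consists of the constants. So for balanced $L$ the equation $L(dh)=\phi$ is solvable exactly when $\int\phi\,\mu=0$. The form $dh$ is then unique and depends smoothly on parameters.

\begin{lemma}\label{lm:operator}
Every standard form $\alpha$ satisfies $L\alpha=0$ for some balanced operator $L$. For a loop of standard forms, the operators can be chosen to form a smooth loop.
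\end{lemma}

\begin{proof}
Choose a metric which is Euclidean near $E$ and in Morse charts at the saddles. Then $\dv\alpha$ vanishes near $E$ and near the saddles. Hence
\[L'\omega=\dv\omega-\frac{\dv\alpha}{|\alpha|^2}\,\langle\omega,\alpha\rangle\]
is an operator, and $L'\alpha=0$. For a loop, do this locally in the parameter by the parametric Morse lemma, and patch the operators by a partition of unity.

The image of $h\mapsto L'(dh)$ is the orthogonal complement of one smooth function $\rho$, which solves the adjoint equation. If $\rho$ took both signs, some positive function would be orthogonal to it. Then $L'(dh)>0$ everywhere for some $h$, which fails at a maximum of $h$. So we may take $\rho\ge0$, and then $\rho>0$ by the strong maximum principle. Normalized by $\int\rho\,\mu=1$, it depends smoothly on parameters. Put $L=\rho L'$.
\end{proof}

We will use the following theorem of Hartman and Wintner~\cite{HW}. Let $u$ be a non-constant solution of $L(du)=0$ in a disc, with a critical point at the origin. Then, in suitable linear coordinates,
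\begin{equation}\label{eq:HW}
du=dP+o(r^{n-1}),
\end{equation}
where $P\ne0$ is a homogeneous harmonic polynomial of degree $n\ge2$. In particular the critical point is isolated and has Poincar\'e--Hopf index $1-n$.

\begin{lemma}\label{lm:interp}
Let $\alpha_0,\alpha_1$ be standard forms, and let $L_0,L_1$ be balanced operators with $L_i\alpha_i=0$. Put $L_t=(1-t)L_0+tL_1$. Then there is a unique form $\alpha_t=\alpha_0+dh_t$, with $h_t\in C^\infty(\hX)$, such that $L_t\alpha_t=0$. These forms join $\alpha_0$ to $\alpha_1$ and depend smoothly on all the data. They are positive on $\nu$ near $E$, and each of their zeros is of the type~\eqref{eq:HW}.
\end{lemma}

\begin{proof}
We have $\alpha_1-\alpha_0=dk$, where $k$ is locally constant near $E$ and so is smooth on $\hX$. The function $L_t\alpha_0=-tL_1(dk)$ is smooth on $\hX$ and has integral zero. Hence $L_t(dh_t)=-L_t\alpha_0$ is solvable. Uniqueness gives $dh_0=0$ and $dh_1=dk$.

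Near $E$ the form $\alpha_0$ has size comparable to $1/r$, while $dh_t$ is bounded. So $\alpha_t(\nu)>0$ there. If $E=\emptyset$, then $\xi\ne0$, because $\alpha_0$ has no centers. In either case $\alpha_t\not\equiv0$. As $X$ is connected, \eqref{eq:HW} applies at every zero.
\end{proof}

\subsection{Braids and half twists}
Let $C_n(U)$ be the space of $n$-point subsets of a connected surface $U$, and let $B_n(U)=\pi_1C_n(U)$. Consider a simple arc joining two points of the base configuration and avoiding the others. It determines a \emph{half twist}, up to inversion. Adding up the strands of a braid gives an epimorphism
\[\lambda:B_n(U)\to H_1(U;\Z).\]
For $n\ge2$ its kernel is generated by the half twists. Indeed, for $U$ without boundary the symmetric power $\mathrm{Sym}^nU$ is a manifold with fundamental group $H_1(U;\Z)$. The complement of $C_n(U)$ in it has codimension two, and its meridians are the half twists.

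We need a criterion for a subgroup to contain all half twists. A related generating set appears in~\cite[\S4.2]{BS}. We give a proof which covers non-orientable surfaces and $n=2$.

Let $D$ be a closed disc with $n\ge2$ marked interior points. A \emph{$D$-arc} is a simple arc which meets $D$ exactly in its two ends. Given a subgroup $G$ of the braid group, call an arc between two marked points \emph{good} if its half twist lies in $G$.

\begin{lemma}\label{lm:braid}
Let $x_1,\dots,x_k$ be disjoint $D$-arcs, and let $U$ be a regular neighborhood of $D\cup x_1\cup\dots\cup x_k$. Let $G\subset B_n(U)$ be a subgroup containing $B_n(D)$. Suppose that
\begin{enumerate}
\item for each $i$, some good arc lies in $D$ except for one passage along $x_i$;
\item if $n=2$, then for each $i<j$ some good arc lies in $D$ except for one passage along $x_i$ and one along $x_j$.
\end{enumerate}
Then $G$ contains all half twists of $U$.
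\end{lemma}

\begin{proof}
Consider the connected covering of $C_n(U)$ defined by $G$. Call the components of the preimage of $C_n(D)$ \emph{sheets}. A sheet is \emph{trivial} if it projects homeomorphically. The base sheet $p_0$ is trivial. Every half twist is conjugate to an element of $B_n(D)$, so it suffices to show that all sheets are trivial.

A \emph{letter} $x$ is one of the arcs $x_i$ with a direction. Letters below may be equal or mutually inverse. An \emph{$x$-move} is a path in $C_n(U)$ in which one point runs along $x$, or along a parallel copy, while the others stay in $D$. Every path with ends in $C_n(D)$ is homotopic to a product of moves and paths in $C_n(D)$.

Any two $x$-moves are homotopic through $x$-moves. So if $p$ is trivial, all their lifts that start in $p$ end in one sheet, denoted $px$. If $p$ and $px$ are trivial, then $pxx^{-1}=p$. If $p$, $px$, $py$ are trivial, then
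\[pxy=pyx,\]
because two points can travel along disjoint copies of $x$ and $y$ simultaneously. We also note:

\smallskip
$(\dagger)$ After an $x$-move from a trivial sheet, every loop in $C_n(D)$ which keeps the moved point at the end of $x$ lifts to a loop.
\smallskip

\noindent Indeed, such a loop can be carried back along $x$ into the trivial sheet. We now prove three rules.

\smallskip
(a) \emph{If $n\ge3$ and $p$, $px$, $py$ are trivial, then so is $pxy$.}

Starting in $p$, move two points along $x$ and $y$ to their terminal ends $a,b\in\partial D$. Join $a$ to $b$ by a simple path in $D$ through all the other points. The half twists about its $n-1$ segments generate $B_n(D)$. Since $n\ge3$, each of them keeps $a$ or $b$ fixed. So each lifts to a loop by $(\dagger)$.

\smallskip
(b) \emph{If $p$ and $px$ are trivial, then so are $pxx$ and $px^{-1}$.}

For $n\ge3$ the first assertion follows from (a). For $n=2$, carry a small disc containing both points along $x$. This leads from $p$ to $pxx$ and takes a generator of $B_2(D)$ to a generator. The second assertion is the first one applied to the sheet $px$ and the letter $x^{-1}$.

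\smallskip
(c) \emph{If $n=2$ and $p$, $px$, $py$, $pw$, $pxy$, $pxw$, $pyw$ are trivial, then so is $pxyw$.}

The sheet $pxyw$ does not depend on the order of the letters. View $D$ as a round disc, and let $a,b,c$ be the terminal ends of disjoint copies of $x,y,w$. Lift $\{a,b\}$ to $pxyw$ by starting in $pw$ and moving along $x$ and $y$. Lift $\{a,c\}$ and $\{b,c\}$ in the same way.

Moving $b$ to $c$ along a chord takes the lift of $\{a,b\}$ to that of $\{a,c\}$. To see this, carry $a$ back along $x$: both lifts then lie in the trivial sheet $pwy=pyw$. The other chords behave likewise. So the loop
\[\{a,b\}\to\{a,c\}\to\{b,c\}\to\{b,a\}\]
lifts to a loop. Along it the segment between the two points turns through the sum of the angles of the triangle $abc$, which is $\pi$. Hence this loop generates $B_2(D)$.

\smallskip
Call a trivial sheet $p$ \emph{inner} if all $px$ are trivial and, when $n=2$, all $pxy$ are trivial too. If $p$ is inner, then every $px$ is inner, by (a) or (c). It remains to show that $p_0$ is inner.

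Take a good arc as in (1), passing along a letter $x$. Move its first endpoint along it to the terminal end of $x$. The half twist about the remaining part of the arc lifts to a loop. Together with the loops in $(\dagger)$ it generates $B_n(D)$. So $p_0x$ is trivial, and by (b) so is $p_0x^{-1}$.

For $n=2$, the same argument applied to an arc as in (2) shows that $p_0xy$ is trivial for some directions $x,y$ of $x_i,x_j$. Rule (b) and commutation give the other directions. Rule (b) also gives $p_0xx$.
\end{proof}

Choose $U\subset X$ so that its complement consists of discs and once punctured discs. Then every arc of $X$ can be isotoped into $U$. The lemma therefore shows that for $q\ge2$ the kernel of $\lambda$ on $B_q(X)$ is finitely generated.

\section{Proof of Theorem~\ref{th:free}}

The class and the critical type are constant along a $\Sigma$-homotopy. Conversely, suppose they agree for $\alpha$ and $\beta$. An isotopy of $M$ moves the centers of $\beta$ to those of $\alpha$, respecting indices. By Lemma~\ref{lm:ends} it now suffices to prove the following.

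\begin{prop}\label{pr:connected}
Any two admissible forms for $(X,\eps,\xi)$ are joined by a path of admissible forms.
\end{prop}

\begin{proof}
We may assume that both forms are standard. Let $L_t$ and $\alpha_t$ be given by Lemmas~\ref{lm:operator} and~\ref{lm:interp}. We only have to remove the degenerate zeros.

Suppose that a closed form $\omega$ satisfies $L_t\omega=0$ at one of its zeros. Then its Hessian there is trace-free with respect to $A_t$. So the zero is a non-degenerate saddle unless the Hessian vanishes. Let $j\omega$ be the pair formed by $\omega$ and the trace-free symmetric part of $\nabla\omega$. It is a section of a bundle of rank $4$. The set
\[S=\{(t,x): j\alpha_t(x)=0\}\]
is a compact subset of $(0,1)\times X$.

Let $(t_0,x_0)\in S$. Take coordinates centered at $x_0$ in which $A_{t_0}(x_0)$ is the identity. Take a small round disc $V$ whose closure contains no other zero of $\alpha_{t_0}$. Solve the Dirichlet problem for $L_t(du)=0$ in $V$, using as boundary values a basis of the harmonic polynomials of degrees $1$ and $2$. We obtain four solutions $u^1_t,\dots,u^4_t$, smooth in $t$.

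Rescale $V$ to the unit disc and let its radius tend to zero. The equation for $t=t_0$ tends to the Laplace equation, and the rescaled solutions tend to those polynomials in $C^2$. So for small $V$ the four vectors $j(du^i_{t_0})(x_0)$ form a basis.

Choose $\chi$ supported in $V$ and equal to $1$ near $x_0$. Choose $\phi(t)$ with $\phi(t_0)=1$, supported in an interval of $(0,1)$ on which $\alpha_t$ has no zeros in the support of $d\chi$. Each function $w_t=\phi\chi u^i_t$ satisfies $L_t(dw_t)=0$ outside a compact subset of $(0,1)\times X$ on which $\alpha_t\ne0$.

By compactness, finitely many such functions $w^1,\dots,w^N$ have the property that the vectors $j(dw^i)$ span the fibre at every point of $S$. For small $s\in\R^N$ put
\[\alpha_{t,s}=\alpha_t+\sum_i s_i\,dw^i_t .\]
The equation $L_t\alpha_{t,s}=0$ still holds near every zero of $\alpha_{t,s}$. Moreover, the section $(s,t,x)\mapsto j\alpha_{t,s}(x)$ is transverse to zero for small $s$. Its zero set has dimension $N+3-4<N$, so its projection to $\R^N$ has measure zero. For a small $s$ outside this projection, $\alpha_{t,s}$ is the required path.
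\end{proof}

\section{Proof of Theorem~\ref{th:fixed}}

Along a loop of admissible forms based at $\alpha$, the saddles trace a braid. These braids form the \emph{monodromy group} $G\subset B_q(X)$.

\begin{lemma}\label{lm:cosets}
We have $G\subset\ker\lambda$. There is a bijection $\pi_0\F(\alpha)\to G\backslash B_q(X)$ under which $d$ becomes the map induced by $\lambda$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:connected}, a form $\beta\in\F(\alpha)$ is joined to $\alpha$ by a path of admissible forms. The saddles trace a braid $b$, and the coset $Gb$ depends only on the component of $\beta$. The path can be deformed linearly into $(1-t)\alpha+t\beta$ without creating zeros near $E$. Hence $\lambda(b)=d(\alpha,\beta)$. Taking $\beta=\alpha$ gives $G\subset\ker\lambda$.

Every braid arises by applying a compactly supported isotopy to $\alpha$. So the map to cosets is onto.

If two forms give the same coset, they are joined by a path $\alpha_t$ whose saddles trace a contractible loop $Z_t$ in $C_q(X)$. The group of compactly supported diffeomorphisms of $X$ fibres over $C_q(X)$. So there is a loop $\phi_t$ in this group, based at the identity, with $\phi_t(Z)=Z_t$. The path $\phi_t^*\alpha_t$ has the same ends and fixed zeros. Lemma~\ref{lm:ends} turns it into a path in $\F(\alpha)$.
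\end{proof}

This proves (4), since $B_0(X)$ is trivial.

For (3) we must show that $G=1$ when $q=1$. Let $\alpha_\theta$ be a loop of standard forms, with operators $L_\theta$ from Lemma~\ref{lm:operator}. Apply Lemma~\ref{lm:interp} to each pair $\alpha_0,\alpha_\theta$. This contracts the loop through forms whose zeros have negative Poincar\'e--Hopf indices with sum $-1$. By~\eqref{eq:HW}, each of these forms has exactly one zero, and it is non-degenerate. So the loop traced by the saddle is contractible.

Now let $q\ge2$. Call $(X,\eps,\xi)$ \emph{full} if $G=\ker\lambda$. By Proposition~\ref{pr:connected} this does not depend on the base form. It is preserved by diffeomorphisms and by multiplying $\xi$ by a positive number. Statement (1) says that every triple other than the exceptional one is full.

\begin{prop}\label{pr:basic}
Let $q\ge2$, and let all signs be non-zero. Then $(X,\eps,\xi)$ is full in each of the following cases:
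\begin{enumerate}
\item[(i)] $\xi=0$, both signs occur, and $X$ is not a twice punctured torus;
\item[(ii)] $\xi$ is a non-zero multiple of the class dual to a two-sided non-separating simple closed curve $\gamma$.
\end{enumerate}
\end{prop}

\begin{prop}\label{pr:torus}
Let $X$ be a twice punctured torus and $\xi=0$. Then $G$ is the group of braids symmetric under an elliptic involution which interchanges the punctures and the saddles. It has infinite index in $\ker\lambda$.
\end{prop}

These are proved in the next two sections. Proposition~\ref{pr:torus} gives (2). We deduce (1) from Proposition~\ref{pr:basic} by perturbation.

\begin{claim}\label{cl:open}
Let $\eps'$ be obtained from $\eps$ by replacing each zero sign by $+1$ or $-1$, and let $(X,\eps',\xi')$ be full. Suppose that $t_n\phi_n^*\xi\to\xi'$ for some numbers $t_n>0$ and compactly supported diffeomorphisms $\phi_n$. Then $(X,\eps,\xi)$ is full.
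\end{claim}

\begin{proof}
Realize a finite generating set of $\ker\lambda$ by loops of standard forms for $(X,\eps',\xi')$. Represent a basis of $H^1(X;\R)$ by closed forms which are constant multiples of $d\vartheta$ near each puncture. Let $\beta_n$ be their combination of class $t_n\phi_n^*\xi-\xi'$. Then $\beta_n\to0$.

Add $\beta_n$ to all the loops. For large $n$ we obtain loops admissible for $(X,\eps,t_n\phi_n^*\xi)$, whose saddles stay close to the original ones. So this triple is full, and hence so is $(X,\eps,\xi)$.
\end{proof}

If $\xi=0$, then no sign is zero. Both signs occur, because a primitive of $\alpha$ attains a maximum and a minimum on $M$. So case (i) applies unless the triple is exceptional. For $\xi\ne0$ there are three possibilities.

Suppose first that $\xi(\gamma)\ne0$ for some two-sided non-separating simple closed curve $\gamma$. Let $T$ be the Dehn twist about $\gamma$. Then $\frac1n(T^n)^*\xi$ tends to a non-zero multiple of the class dual to $\gamma$. Apply Claim~\ref{cl:open} and case (ii).

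Suppose next that such curves exist, but $\xi$ vanishes on all of them. Pushing one of them across a puncture shows that all periods around $E$ vanish. So no sign is zero, and $\xi$ comes from $\hX$. Write $\hX$ as a connected sum of tori and at most one projective plane or Klein bottle. The class $\xi$ vanishes on the tori. Hence there is a Klein bottle summand, and $\xi$ is a multiple of the class dual to its fibre. This is case (ii).

Finally, suppose that there are no such curves. Then $\hX$ is a sphere or a projective plane. As $\xi\ne0$, some sign is zero. As $q\ge2$, there are at least three punctures. So we can choose $\eps'$ taking both values. Since $\xi/n\to0$, Claim~\ref{cl:open} and case (i) apply. \qed

\section{Proof of Proposition~\ref{pr:basic}}

In this section all signs are non-zero and all forms are standard. Good arcs are taken with respect to the monodromy group. A graph, or a disc with arcs attached, is called \emph{good} if every arc between two saddles in its regular neighborhood is good. This is unaffected by a deformation of the form supported in that neighborhood.

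A \emph{connection} is a simple arc or loop whose ends are saddles and whose interior contains no zeros. It is \emph{horizontal} if $\alpha$ vanishes along it, and \emph{ascending} if $\alpha$ is positive along its interior. Near its ends we take it to be a straight ray in a Morse chart.

The local model is the disc
\[\Delta=\{\zeta\in\C:|\re\zeta^3|\le1,\ |\im\zeta^3|\le1\}\]
with the functions
\[f_c(\zeta)=\im\bigl(\zeta^3-3c^2\chi(|\zeta|)\,\zeta\bigr).\]
Here $\chi=1$ near $0$, and $\chi=0$ on $[\frac12,\infty)$. For small $c\ne0$ the only critical points of $f_c$ are the saddles $\pm c$. The segment $[-c,c]$ is a horizontal connection if $c^3$ is real, and a gradient line if $c^3$ is imaginary.

\begin{claim}\label{cl:local}
Let $e$ be a horizontal or ascending connection with distinct ends. Then $e$ lies in a disc $D$ on which $\alpha$ is diffeomorphic to a positive multiple of $df_c$ on $\Delta$, for some small $c$. If $e$ is horizontal, then $c$ is real and $D$ can be chosen arbitrarily close to $e$. In both cases $e$ is good.
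\end{claim}

\begin{proof}
Let $e$ be horizontal, and let $f$ be a primitive of $\alpha$ near $e$ which vanishes on $e$. Six other half-leaves issue from the ends of $e$. Let $D$ be the part of $\{|f|\le\delta\}$ cut off by short transversals to them.

Let $e$ be ascending. Choose a gradient-like field for $\alpha$ which has $e$ as a trajectory. By the Kupka--Smale transversality argument, a perturbation away from $e$ ensures that none of the other six separatrices at the ends of $e$ joins two saddles. The integral of $\alpha$ along each of these six is then infinite. Indeed, $|\alpha|$ is bounded below away from the saddles, in a complete metric with cylindrical ends. So a half-trajectory with finite integral tends to a saddle.

Let $f$ be the primitive along $e$ taking opposite values at its ends. Follow the six separatrices until $f=\pm R$, where $R$ is large. They are distinct trajectories, so with $e$ they form an embedded tree. Let $D$ be the union of this tree and the nearby segments of trajectories from level $-R$ to level $R$.

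Compare $f/\delta$ with $f_c$ for small real $c$. Compare $f/R$ with $f_c$, where $c^3$ is imaginary and is chosen to match the critical values. In each case $D$ and $\Delta$ consist of the same pieces: two Morse charts, seven strips along the edges of a tree, and product regions without critical points. The Morse lemma identifies the functions in the charts. On each remaining piece the function is a coordinate, so the identification extends level by level. The strips are arranged along a tree, so no compatibility condition arises.

Finally, replace $c$ by $e^{i\theta}c$, $0\le\theta\le\pi$. This gives a loop of admissible forms, constant outside $D$. Its saddles perform the half twist about $e$.
\end{proof}

Now let $e$ be horizontal with distinct ends, and let $D$ be as in the claim. The zero level in $D$ consists of $e$ and six \emph{prongs}, three at each saddle. It divides $D$ into six \emph{sectors}, alternately positive and negative. Two of the sectors touch both saddles.

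We have $f_{e^{i\pi/3}c}(e^{i\pi/3}\zeta)=-f_c(\zeta)$. So turning $c$ through $\pm\pi/3$ gives another form of the same kind, unchanged near $\partial D$. We call this Whitehead move a \emph{rotation}. It exchanges a pair of opposite prongs between the two saddles. Rotations realize all three partitions of the prongs into two triples of consecutive ones.

We consider only $D$-arcs without zeros. Such an arc is \emph{horizontal} if it lies in a leaf and joins two prongs. It is \emph{ascending} if $\alpha$ is positive along it and it leads from a positive sector to a negative one. An ascending $D$-arc extends, inside these two sectors, to an ascending connection. Each end can be led to any saddle which its sector touches. We call an ascending $D$-arc \emph{narrow} if its two sectors share a prong.

\begin{claim}\label{cl:arcs}
Let $x,y$ be disjoint $D$-arcs.
\begin{enumerate}
\item If $x$ is horizontal or ascending, then $D\cup x$ is good.
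\item If $x$ is narrow and $y$ is horizontal, then $D\cup x\cup y$ is good.
\item If $x,y$ are horizontal, then $D\cup x\cup y$ is good, provided that its regular neighborhood is not a one-holed torus.
\end{enumerate}
\end{claim}

\begin{proof}
(1) If $x$ is horizontal, rotate so that its two prongs belong to different saddles. If $x$ is ascending, rotate so that its initial sector touches both saddles. In either case $x$ now extends to a connection with distinct ends. This connection and the central edge of $D$ are good by Claim~\ref{cl:local}. Apply Lemma~\ref{lm:braid}.

We next make an observation.

\smallskip
$(\ddagger)$ Suppose that $x$ extends to a horizontal or ascending loop, and $y$ extends to a horizontal connection with distinct ends. Then $D\cup x\cup y$ is good.
\smallskip

\noindent Indeed, apply (1) with the connection $y$ in place of $e$. It shows that the graph $x\cup y$ is good. So the arc which runs around the loop $x$, cuts the corner at its vertex, and continues along $y$, is good. Together with (1), this verifies the hypotheses of Lemma~\ref{lm:braid}.

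(2) Rotate so that the prongs of $y$ belong to different saddles. Both sectors of $x$ touch the foot of their common prong. So $x$ extends to a loop, and $(\ddagger)$ applies.

(3) Rotate so that $y$ has distinct ends. If $x$ is a loop, use $(\ddagger)$. Otherwise we have three horizontal edges joining the two saddles. Any of them can play the role of $e$. Each saddle also has one \emph{free} prong, which belongs to none of these edges.

Let $e',e''$ be the two edges adjacent to the free prong at the first saddle, and let $m$ be the third edge. Perform the rotation about $e'$ which transfers this free prong to the second saddle. If the opposite prong is not free, then exactly one of $e'',m$ becomes a loop, and $(\ddagger)$ applies. The same can be tried with $e''$.

If both attempts fail, then $e',e''$ are adjacent to the free prong at the second saddle as well. Moreover, the prongs around $e'$ occur in the cyclic order
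\[\text{free},\ e'',\ m,\ \text{free},\ e'',\ m.\]
A leaf joining opposite prongs gives an untwisted band, since its positive side must join positive sectors. We thus have a disc with two interlaced untwisted bands. This is a one-holed torus.
\end{proof}

It remains to construct one convenient form. Remove small open discs around $E$, and in case (ii) also cut along $\gamma$. Denote the resulting compact connected surface by $W$. Give the two copies of $\gamma$ opposite signs, so that both signs occur on $\partial W$. In case (ii), choose also a simple closed curve $u$ which crosses $\gamma$ once.

A connected surface which is a cobordism between non-empty $1$-manifolds can be built from $1$-handles alone, all attached at once. So there is a Morse function $f:W\to[-1,1]$, equal on each boundary circle to its sign, whose critical points are saddles at level $0$. In case (ii) we apply this to $W$ cut along $u$, keeping a product structure along the cut. Then $f$ increases along $u$.

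We arrange that $df$ matches along $\gamma$, rescale it, and extend it to the punctures. This gives a standard form of class $\xi$. The graph $\Gamma_0=f^{-1}(0)$ is connected and four-valent. Its vertices are the saddles, and $W\setminus\Gamma_0$ is a collar of $\partial W$.

In case (i) put $\Gamma=\Gamma_0$. In case (ii), $u$ crosses one edge of $\Gamma_0$ once. Slide the crossing along that edge to a vertex, so that $u$ becomes an ascending loop, and put $\Gamma=\Gamma_0\cup u$. The complement of $\Gamma$ in $X$ consists of discs and once punctured discs. So it suffices to prove that $\Gamma$ is good.

\smallskip
\emph{The case $q\ge3$.}
Take a spanning tree of $\Gamma_0$ and a disc neighborhood of it. The edges of the tree are good by Claim~\ref{cl:local}, and their half twists generate the braid group of this disc. Every other edge of $\Gamma$ satisfies hypothesis (1) of Lemma~\ref{lm:braid}. For an edge with distinct ends this follows from Claim~\ref{cl:local}. For a loop it follows from Claim~\ref{cl:arcs}(1), with $e$ an edge of the tree at its vertex. Hence $\Gamma$ is good.

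\smallskip
\emph{The case $q=2$.}
The two vertices of $\Gamma_0$ are joined by two or four edges. Let $e$ be one of these which was not crossed by $u$, and let $D$ be its disc. The other edges of $\Gamma$ give three horizontal $D$-arcs and, in case (ii), one narrow $D$-arc. By Lemma~\ref{lm:braid} and Claim~\ref{cl:arcs}(1),(2), it suffices to show that $D\cup x\cup y$ is good for any two of the horizontal arcs.

We have $\chi(W)=-2$, and $\partial W$ has at least two components. So $W$ contains a one-holed torus only if it is a two-holed torus. In all other cases Claim~\ref{cl:arcs}(3) finishes the proof.

Let $W$ be a two-holed torus. This is excluded in case (i). So we are in case (ii), $X$ is closed, and $X\setminus\Gamma_0$ is a single annulus. Any positive sector is joined to any negative sector by an ascending $D$-arc across this annulus.

Let $s,s'$ be the positive sectors at the two ends of $x$. They are distinct, since otherwise a boundary circle of the annulus would run along $x$ alone, rather than along all four edges. So they have a common negative neighbor $s''$. Choose an ascending arc $v$ from $s$ to $s''$ across the annulus. Slide its initial point along $\partial D$ and then along the positive side of $x$. This gives an ascending arc $v'$ from $s'$ to $s''$, which we take disjoint from $v$ and $\Gamma_0$. Both $v$ and $v'$ are narrow.

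By Claim~\ref{cl:arcs}(2), the sets $D\cup v\cup y$, $D\cup v'\cup y$ and $D\cup v\cup x$ are good. The last has the same regular neighborhood as $D\cup v\cup v'$, up to an isotopy fixing the saddles. By Lemma~\ref{lm:braid}, $D\cup v\cup v'\cup y$ is good. Undoing the slide shows that $D\cup v\cup x\cup y$ is good, and hence so is $D\cup x\cup y$. \qed

\section{Proof of Proposition~\ref{pr:torus}}

By Proposition~\ref{pr:connected} and isotopy extension we may choose the base form. Let $\hX=\R^2/\Z^2$, and put
\[f(x,y)=\cos2\pi x+\cos2\pi y,\qquad \iota(x,y)=(\tfrac12-x,\tfrac12-y).\]
Let $E=\{a,b\}$ consist of the extrema of $f$. We have $f\circ\iota=-f$. Make $df$ standard near $E$ symmetrically, obtaining a form $\alpha_0$ with $\iota^*\alpha_0=-\alpha_0$.

Let $Y\subset C_2(X)$ be the space of pairs $\{p,\iota p\}$. It is the plane $X/\iota$ with four branch points removed. Let $H$ be the image of $\pi_1Y$ in $B_2(X)$. We show that $G=H$.

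The level $f^{-1}(0)$ consists of four edges joining the two saddles. Each edge is invariant and passes through one fixed point of $\iota$. Their half twists are loops in $Y$ around the four branch points, and they generate $\pi_1Y$. So $H\subset G$ by Claim~\ref{cl:local}.

For the converse, call a closed form $\eta$ on $X$ a \emph{conjugate} of a standard exact form $\alpha$ if, for some $\kappa>0$,
\[\alpha\wedge\eta\ge\kappa\,(|\alpha|^2+|\eta|^2)\,dx\wedge dy .\]

\begin{claim}
Every loop $\alpha_\theta$ of standard exact forms based at $\alpha_0$ has a smooth loop of conjugates $\eta_\theta$, with a uniform $\kappa$ and with $\iota^*\eta_0=-\eta_0$.
\end{claim}

\begin{proof}
For a single form $\alpha$ we follow Calabi's construction~\cite{Ca}. Every point other than a saddle lies on an ascending line from one puncture to the other. This line can be taken to avoid the saddles and to be radial in a fixed neighborhood of $E$. A thin strip around it supports a closed form $\eta$ with $\alpha\wedge\eta\ge0$, strictly on the line. We can take $\eta=g(\vartheta)\,d\vartheta$ near $E$.

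A finite sum of such forms satisfies $\alpha\wedge\eta>0$ outside small discs around the saddles, and vanishes near the saddles. Write $\alpha=d\re\zeta^2$ in an oriented Morse chart at each saddle. Add a small multiple of $d(\chi\im\zeta^2)$, where $\chi$ is a cut-off equal to $1$ on the small disc. The result is a conjugate.

By the parametric Morse lemma, nearby forms in the loop agree with $\alpha$ near the saddles after a small diffeomorphism. So conjugates exist locally in $\theta$. The conjugates of a given form make up a convex cone, so we may patch them by a partition of unity. At the base point we use $\eta-\iota^*\eta$.
\end{proof}

Write $\alpha_\theta+i\eta_\theta$ as a multiple of $dz+m_\theta\,d\bar z$, where $z=x+iy$. Then $|m_\theta|\le k<1$, and $m_\theta$ depends continuously on $\theta$ with respect to convergence almost everywhere.

By the Ahlfors--Bers theorem~\cite{AB}, a measurable coefficient $m$ with $|m|\le k$ defines a complex structure on $\hX$. Its normalized uniformizing homeomorphism onto a marked flat torus depends continuously on $m$ for this convergence. In the resulting group law put $\iota_m(p)=a+b-p$. Let $Y_m\subset C_2(X)$ be the space of pairs $\{p,\iota_mp\}$. Over any continuous family of coefficients, these spaces form a fibre bundle.

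For the structure $m_\theta$, the closed form $\alpha_\theta+i\eta_\theta$ is meromorphic. It has simple poles at $a,b$ and simple zeros at the two saddles. By Abel's theorem the saddles add up to $a+b$, so they form a point of $Y_{m_\theta}$. Also $\iota_{m_0}=\iota$, because $\iota$ preserves $m_0$, acts by $-1$ on homology and interchanges $a$ and $b$.

Contract the loop $m_\theta$ linearly to $m_0$, and lift the contraction to the bundle of the spaces $Y_m$. This deforms the braid of the saddles into $Y_{m_0}=Y$. Hence $G\subset H$.

Finally, the two strands of a pure braid in $H$ are images of each other under $\iota$. If one is contractible in $X$, so is the other. Keep one saddle still and move the other along loops representing different elements of the commutator subgroup of $\pi_1X$. This gives infinitely many elements of $\ker\lambda$ in different cosets of $G$. \qed

\begin{thebibliography}{99}

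\bibitem{AB} L.~Ahlfors, L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem{BS} I.~Banerjee, N.~Salter, \emph{Monodromy and vanishing cycles for complete intersection curves}, arXiv:2408.06479.

\bibitem{Bu} Yu.~M.~Burman, \emph{Triangulations of surfaces with boundary and the homotopy principle for functions without critical points}, Ann. Global Anal. Geom. \textbf{17} (1999), 221--238.

\bibitem{Ca} E.~Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem{CS} A.~Calderon, N.~Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, arXiv:2002.02472.

\bibitem{FG} M.~Floater, C.~Gotsman, \emph{How to morph tilings injectively}, J. Comput. Appl. Math. \textbf{101} (1999), 117--129.

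\bibitem{HW} P.~Hartman, A.~Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

\bibitem{Ku99} E.~A.~Kudryavtseva, \emph{Realization of smooth functions on surfaces as height functions}, Sb. Math. \textbf{190} (1999), 349--405.

\bibitem{Ku10} E.~A.~Kudryavtseva, \emph{Connected components of spaces of Morse functions with fixed critical points}, arXiv:1007.4398.

\bibitem{Ma99} S.~Maksymenko, \emph{Connected components of the space of circle-valued Morse functions on surfaces}, arXiv:math/9906031.

\bibitem{Ma05} S.~Maksymenko, \emph{Path-components of Morse mappings spaces of surfaces}, Comment. Math. Helv. \textbf{80} (2005), 655--690.

\bibitem{Ma10} S.~Maksymenko, \emph{Deformations of circle-valued Morse functions on surfaces}, arXiv:1006.1708.

\bibitem{Qi} Y.~Qiu, \emph{Moduli spaces of quadratic differentials: Abel--Jacobi map and deformation}, arXiv:2403.10265.

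\bibitem{Sa} N.~Salter, \emph{Monodromy of stratified braid groups, II}, arXiv:2403.04496.

\bibitem{Sh} V.~V.~Sharko, \emph{Functions on surfaces, I}, Some problems of contemporary mathematics, Proc. Inst. Math. NAS Ukraine \textbf{25} (1998), 408--434.

\end{thebibliography}

\end{document}
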